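\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{A short proof of moderate deviations\\ for recursive stochastic algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the sample path moderate deviation
principle of Dupuis and Johnson for stochastic recursions, under their
hypotheses. A Taylor expansion shows that a certain function of the gap between
the process and a controlled path is nearly an exponential martingale. Steering
the path toward the process gives the upper bound. Fixing the path and reversing
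a sign gives the lower bound. No tightness argument or change of measure is
used, and degenerate noise needs no separate treatment.
\end{abstract}

\section{Introduction}

This paper concerns the recursion in $\R^d$
\begin{equation}\label{eq:rec}
X_{i+1}^n=X_i^n+\frac1n b(X_i^n)+\frac1n\upsilon_i(X_i^n),\qquad X_0^n=x_0,
\end{equation}
driven by centered, independent and identically distributed (iid) random vector
fields $\upsilon_i$. Write $X^n$ for its piecewise linear interpolation with time
step $1/n$, and $X^{n,0}$ for the same path with the noise removed. Suppose that
$a(n)\to0$ and $a(n)\sqrt n\to\infty$. Dupuis and Johnson \cite{DJ} proved that
\[
Y^n=a(n)\sqrt n\,(X^n-X^{n,0})
\]
satisfies a large deviation principle with a quadratic rate function. The noise
in their theorem may be unbounded, state dependent and degenerate, and its moment
generating function need only be finite near the origin. We prove the same
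theorem from a single estimate.

The idea can be seen in the model case $Y=aB$, with $B$ a scalar Brownian motion
and $a$ small. Compare $Y$ with a path $\phi$ whose velocity is a control $u$. Let
$V$ be smooth with compactly supported derivative, and put $q=V'(Y-\phi)$. By
It\^o's formula,
\[
\exp\Big\{\frac1{a^2}\Big[V(Y(t)-\phi(t))
+\int_0^t\Big(\frac12u^2-\frac12(u-q)^2\Big)dr\Big]\Big\}
\]
is a martingale up to a factor that stays bounded as $a\to0$. Take $V$ to be a
barrier, zero at the origin and large outside a small ball, and use the feedback
control $u=q$. The negative term disappears, and Markov's inequality says that,
outside an event of exponentially small probability, $Y$ stays close to a path of
low cost. This is the upper bound. If instead we fix $u$, change the sign of $V$
and discard the negative term, we get a lower bound on the probability that $Y$
stays close to $\phi$. The only real work is to prove the corresponding martingale
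property for \eqref{eq:rec}, which takes about a page.

The proof in \cite{DJ} (see also \cite[Chapter 5]{BD}) starts from a relative
entropy representation. It needs tightness of the controlled means, a law of large
numbers for the controlled noises, identification of weak limits, and a
regularized inverse of the covariance. Another possible route is to combine an
exponential approximation with a moderate deviation theorem for martingales, such
as those of Puhalskii \cite{Pu}, Dembo \cite{De}, Gao \cite{Ga} and Djellout
\cite{Dj}. That route leaves the path space argument to the quoted theorem. The
classical direct method uses martingales with linear exponents. It proves the
upper bound for compact sets, extends it by exponential tightness, and obtains the
lower bound by a change of measure; see de Acosta \cite{dA} for large deviations
of recursions and Xue \cite{Xu} for moderate deviations of density-dependent
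chains. None of these steps occurs below. In particular, the rate function appears
directly in its control form, so no Legendre transform is computed and the
covariance is never inverted. We quote no large deviation theorem.

Several ingredients come from earlier work. Proving the upper bound by estimating
the distance to a level set is due to Freidlin and Wentzell \cite{FW}. Keeping two
paths together by feedback is the ``control with a guide'' of Krasovskii and
Subbotin \cite{KS}, which Averboukh \cite{Av} applied to Markov chains at the
scale of the law of large numbers. Rakhlin and Sridharan \cite{RS} derive
martingale tail bounds from gradient strategies, in a spirit close to our upper
bound. Exponentials of nonlinear test functions and barriers are standard in the
Hamilton--Jacobi approach to large deviations \cite{EI,FK}, and our one-step
expansion is a convergence of nonlinear generators of the kind used in \cite{FK}.
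What we add is the application of such a test function to the gap between the
process and a guide, so that both bounds follow by completing a square.

Section 2 states the theorem and the main estimate, and Section 3 proves the
estimate. The upper and lower bounds are deduced in Sections 4 and 5. As in
\cite{DJ} we work on $[0,1]$. For an integer horizon $T$ the proof is the same
with $nT$ steps, and other horizons follow by restricting the paths.

\section{Background and Notation}

Let the stochastic kernel $\mu_x$ be the law of $\upsilon_i(x)$, so that
$\int y\,\mu_x(dy)=0$. Put $\xi_i=\upsilon_i(X_i^n)$ and
$\F_i=\sigma(\xi_0,\dots,\xi_{i-1})$. The conditional law of $\xi_i$ given $\F_i$
is $\mu_{X_i^n}$. We write $|\cdot|$ for Euclidean and operator norms and
$\|\cdot\|_\infty$ for the supremum norm on $[0,1]$. The hypotheses are those of
\cite{DJ}.

\begin{condition}\label{cond}
\leavevmode
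\begin{itemize}
\item For some $\lambda>0$,
$\ \sup_{x\in\R^d}\sup_{|\alpha|\le\lambda}
\int e^{\langle\alpha,y\rangle}\mu_x(dy)<\infty$.
\item The kernel $\mu_x$ is weakly continuous in $x$.
\item The drift $b$ is of class $C^1$, and $b$ and its Jacobian $Db$ are bounded.
\end{itemize}
\end{condition}

With $c=\lambda/\sqrt d$ we have
$e^{c|y|}\le\sum_j(e^{\lambda y_j}+e^{-\lambda y_j})$, and therefore
\begin{equation}\label{eq:mom}
\sup_{x\in\R^d}\int e^{c|y|}\mu_x(dy)<\infty .
\end{equation}
Together with weak continuity, this shows that the covariance
$A(x)=\int yy^T\mu_x(dy)$ is bounded and continuous.

Fix a positive sequence $a=a(n)$ and set $h=h(n)=a\sqrt n$. We assume that
$a\to0$ and $h\to\infty$, and note that
\begin{equation}\label{eq:scale}
\frac1{a^2}=\frac n{h^2},\qquad \frac1n=\frac{a^2}{h^2}=o(h^{-2}).
\end{equation}
Let $t_i=i/n$, and define $X_i^{n,0}$ by \eqref{eq:rec} with $\upsilon_i$ replaced
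by $0$. This is the Euler scheme for $\dot X^0=b(X^0)$, $X^0(0)=x_0$, so
$\max_{i\le n}|X_i^{n,0}-X^0(t_i)|\to0$. The process $Y^n$ is the piecewise linear
path that takes the value $Y_i=h(X_i^n-X_i^{n,0})$ at time $t_i$.

Put $B(t)=Db(X^0(t))$ and $\sigma(t)=A^{1/2}(X^0(t))$. For
$u\in L^2([0,1]:\R^d)$ let $J(u)=\frac12\int_0^1|u|^2dt$, and let $\phi^u$ solve
\[
\dot\phi^u=B\phi^u+\sigma u,\qquad \phi^u(0)=0 .
\]

\begin{definition}
A $[0,\infty]$-valued function $I$ on a Polish space is a \emph{rate function} if
its level sets $\{I\le s\}$, $s<\infty$, are compact. Random elements $Y^n$ of
that space satisfy the \emph{large deviation principle} with sequence $a^2$ and
rate function $I$ if, for all closed $F$ and open $G$,
\begin{align}
\limsup_{n\to\infty}a^2\log P(Y^n\in F)&\le-\inf_F I,\label{eq:ub}\\
\liminf_{n\to\infty}a^2\log P(Y^n\in G)&\ge-\inf_G I.\label{eq:lb}
\end{align}
\end{definition}

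\begin{theorem}[Dupuis and Johnson]\label{thm:main}
Under Condition \ref{cond}, the processes $Y^n$ satisfy the large deviation
principle in $C([0,1]:\R^d)$ with sequence $a^2$ and rate function
\[
I_M(\phi)=\inf\{J(u):\phi^u=\phi\},\qquad \inf\emptyset=\infty .
\]
\end{theorem}

Let the matrix $\Psi$ solve $\dot\Psi=-\Psi B$, $\Psi(0)=\mathrm{Id}$. It is $C^1$
and invertible, $\kappa=\|\Psi^{-1}\|_\infty$ is finite, and
\begin{equation}\label{eq:voc}
\Psi(t)\phi^u(t)=\int_0^t\Psi\sigma u\,dr .
\end{equation}
By \eqref{eq:voc}, the Cauchy--Schwarz inequality and the Arzel\`a--Ascoli
theorem, $u\mapsto\phi^u$ is a compact linear operator from $L^2$ to
$C([0,1]:\R^d)$. Closed balls of $L^2$ are weakly compact, so each set
\[
K_s=\{\phi^u:J(u)\le s\}
\]
is compact. Hence $\{I_M\le s\}=\bigcap_{r>s}K_r$ is compact, and $I_M$ is a rate
function. The bounds \eqref{eq:ub} and \eqref{eq:lb} will both come from the
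following construction.

\begin{construction}\label{con}
Fix $\delta>0$, $L<\infty$, and a bounded $C^2$ function $V:\R^d\to\R$ with
bounded first and second derivatives and $V(0)=0$. For each $n$ let $u=u^n$ be a
measurable $\R^d$-valued process with $|u|\le L$ whose restriction to each
interval $[t_i,t_{i+1})$ is $\F_i$-measurable. Define the gap and its exit time by
\[
Z_k=\Psi(t_k)\big(Y_k-\phi^u(t_k)\big),\qquad
\tau=n\wedge\min\{k:|Z_k|\ge\delta\},
\]
and set
\begin{align*}
q(t)&=\sigma(t)\Psi(t)^T\nabla V(Z_i)\qquad\text{for }t\in[t_i,t_{i+1}),\\
S_k&=V(Z_k)+\int_0^{t_k}\Big(\langle q,u\rangle-\frac12|q|^2\Big)dt .
\end{align*}
\end{construction}

The variables $Z_k$ and $S_k$ are $\F_k$-measurable, $S_k$ is bounded, and $\tau$
is a stopping time. The paths $\phi^u$ are bounded and Lipschitz, with constants
that do not depend on $n$ or on the outcome. If $|Z_\tau|<\delta$, then $\tau=n$
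and $|Y_k-\phi^u(t_k)|<\kappa\delta$ for all $k\le n$. Since $Y^n$ is affine
between grid points, it follows that for all $n$ beyond a deterministic threshold
\begin{equation}\label{eq:tube}
|Z_\tau|<\delta\quad\Longrightarrow\quad
\tau=n\ \text{ and }\ \|Y^n-\phi^u\|_\infty<2\kappa\delta .
\end{equation}

\begin{theorem}\label{thm:key}
Under Condition \ref{cond}, the variables of Construction \ref{con} satisfy
\[
\lim_{n\to\infty}a^2\log E\big[e^{S_\tau/a^2}\big]=0 .
\]
\end{theorem}

We will apply this with $V=W$ and with $V=-W$, where for a given $s>0$
\begin{equation}\label{eq:W}
W(z)=s\Big[1-\big(1-|z|^2/\delta^2\big)_+^3\Big].
\end{equation}
This function has the regularity required of $V$. It is nonnegative, vanishes at
$0$, and equals $s$ when $|z|\ge\delta$.

\section{Proof of Theorem \ref{thm:key}}

Take $n$ large enough that $h\ge1$, fix $i<n$, and work on the event
$\{i<\tau\}\in\F_i$. The constants $C$, and the bounds implicit in $O(\cdot)$ and
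$o(\cdot)$ as $n\to\infty$, are deterministic and uniform in $i$ and in
$t\in[t_i,t_{i+1}]$.

We first compute the increment of the gap. Since $|Z_i|<\delta$ and $\phi^u$ is
bounded, $|Y_i|\le C$. Thus both $X_i^{n,0}$ and $X_i^n=X_i^{n,0}+Y_i/h$ are
within $o(1)$ of $X^0(t)$. As $Db$ and $A$ are uniformly continuous on bounded
sets,
\begin{equation}\label{eq:freeze}
h\big(b(X_i^n)-b(X_i^{n,0})\big)=B(t_i)Y_i+o(1),\qquad
A(X_i^n)=\sigma(t)^2+o(1).
\end{equation}
So \eqref{eq:rec} gives
\[
Y_{i+1}=\Big(\mathrm{Id}+\frac1nB(t_i)\Big)Y_i+\frac hn\xi_i+o(1/n).
\]
The equation for $\Psi$ gives
$\Psi(t_{i+1})(\mathrm{Id}+\frac1nB(t_i))=\Psi(t_i)+o(1/n)$. Multiplying the last
display by $\Psi(t_{i+1})$ and using \eqref{eq:voc}, we obtain
\begin{equation}\label{eq:inc}
Z_{i+1}-Z_i=\frac hn\Psi(t_{i+1})\xi_i
-\int_{t_i}^{t_{i+1}}\Psi\sigma u\,dt+o(1/n).
\end{equation}
In particular $|Z_{i+1}-Z_i|\le Chw/n$, where $w=1+|\xi_i|$.

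Next we expand the increment of $S$. By \eqref{eq:scale},
\begin{equation}\label{eq:split}
\frac{S_{i+1}-S_i}{a^2}=U-\frac n{2h^2}\int_{t_i}^{t_{i+1}}|q|^2dt,
\end{equation}
where
\[
U=\frac n{h^2}\Big[V(Z_{i+1})-V(Z_i)
+\Big\langle\nabla V(Z_i),\int_{t_i}^{t_{i+1}}\Psi\sigma u\,dt\Big\rangle\Big].
\]
Let $\alpha=\Psi(t_{i+1})^T\nabla V(Z_i)$, which is bounded and $\F_i$-measurable,
and let $\zeta=\langle\alpha,\xi_i\rangle/h$. Since $\nabla V$ is bounded,
\[
|U|+|\zeta|\le Cw/h .
\]
Since the second derivatives of $V$ are bounded, Taylor's formula,
\eqref{eq:inc} and \eqref{eq:scale} give
\[
U=\zeta+o(h^{-2})+O(w^2/n)=\zeta+w^2\,o(h^{-2}).
\]
These two estimates imply $U^2=\zeta^2+w^3\,o(h^{-3})$. Using
$|e^U-1-U-U^2/2|\le|U|^3e^{|U|}$, we conclude that
\[
e^U=1+\zeta+\frac12\zeta^2+w^3e^{Cw/h}\,o(h^{-2}).
\]

Now condition on $\F_i$. For large $n$ we have $C/h\le c/2$, and then
$E[w^3e^{Cw/h}\mid\F_i]$ is bounded by \eqref{eq:mom}. The noise $\xi_i$ has
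conditional mean $0$ and covariance $A(X_i^n)$, so
\[
\log E[e^U\mid\F_i]=\frac1{2h^2}\langle\alpha,A(X_i^n)\alpha\rangle+o(h^{-2}).
\]
For $t\in[t_i,t_{i+1})$ the vector $q(t)=\sigma(t)\alpha+o(1)$ is
$\F_i$-measurable, and \eqref{eq:freeze} gives
$|q(t)|^2=\langle\alpha,A(X_i^n)\alpha\rangle+o(1)$. The last term of
\eqref{eq:split} therefore cancels the leading term just found. Thus there are
numbers $\varepsilon_n\to0$ such that, for large $n$ and every $i<n$,
\[
\Big|\log E\big[e^{(S_{i+1}-S_i)/a^2}\,\big|\,\F_i\big]\Big|
\le\frac{\varepsilon_n}{h^2}\qquad\text{on }\{i<\tau\}.
\]
Consequently $\log E[e^{S_{k\wedge\tau}/a^2}]$, which is $0$ at $k=0$, changes by
at most $\varepsilon_n/h^2$ when $k$ increases by one. At $k=n$ its absolute value
is at most $n\varepsilon_n/h^2=\varepsilon_n/a^2$, which proves the theorem.\qed

\section{Large Deviation Upper Bound}

To prove \eqref{eq:ub}, let $F$ be closed. We may assume $\inf_FI_M>0$, and we fix
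$0<s<\inf_FI_M$. The compact set $K_s$ is disjoint from $F$, so we can choose
$\delta>0$ such that no point of $F$ lies within distance $2\kappa\delta$ of
$K_s$.

In Construction \ref{con} take $V=W$ from \eqref{eq:W} and the feedback control
$u=q$, that is,
\[
u(t)=\sigma(t)\Psi(t)^T\nabla W(Z_i)\qquad\text{for }t\in[t_i,t_{i+1}).
\]
Since $Z_i$ depends on $u$ only through its values before $t_i$, this defines $u$
recursively. The control has the required measurability and is bounded uniformly
in $n$. With this choice
\[
S_\tau=W(Z_\tau)+\frac12\int_0^{t_\tau}|u|^2dt ,
\]
and both terms are nonnegative.

Let $n$ be large and suppose that $S_\tau<s$. Then $W(Z_\tau)<s$, so
$|Z_\tau|<\delta$. By \eqref{eq:tube}, $\tau=n$ and
$\|Y^n-\phi^u\|_\infty<2\kappa\delta$. Moreover $J(u)\le S_\tau<s$, so
$\phi^u\in K_s$, and hence $Y^n\notin F$. Markov's inequality now gives
\[
P(Y^n\in F)\le P(S_\tau\ge s)\le e^{-s/a^2}E\big[e^{S_\tau/a^2}\big].
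\]
By Theorem \ref{thm:key}, $\limsup_n a^2\log P(Y^n\in F)\le-s$. Letting
$s\uparrow\inf_FI_M$ yields \eqref{eq:ub}.

\section{Large Deviation Lower Bound}

To prove \eqref{eq:lb}, let $G$ be open. It is enough to show that
\begin{equation}\label{eq:goal}
\liminf_{n\to\infty}a^2\log P(Y^n\in G)\ge-J(u)
\end{equation}
for every deterministic $u\in L^2$ with $\phi^u\in G$. We may assume that $u$ is
bounded. Indeed, the truncations $u1_{\{|u|\le L\}}$ cost no more than $u$ and
converge to it in $L^2$, so their paths lie in $G$ for large $L$. Choose
$\delta>0$ such that $G$ contains the open ball of radius $2\kappa\delta$ about
$\phi^u$.

In Construction \ref{con} take this $u$ and $V=-W$, with $s=J(u)+1$ in
\eqref{eq:W}. Since $\langle q,u\rangle-\frac12|q|^2\le\frac12|u|^2$,
\[
S_\tau\le J(u)-W(Z_\tau).
\]
The right side is at most $J(u)$, and it equals $-1$ when $|Z_\tau|\ge\delta$. For
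large $n$, \eqref{eq:tube} shows that $|Z_\tau|<\delta$ implies $Y^n\in G$.
Therefore
\[
E\big[e^{S_\tau/a^2}\big]\le e^{J(u)/a^2}P(Y^n\in G)+e^{-1/a^2}.
\]
By Theorem \ref{thm:key}, for any $\varepsilon\in(0,1)$ the left side is
eventually at least $e^{-\varepsilon/a^2}+e^{-1/a^2}$. Then
$P(Y^n\in G)\ge e^{-(J(u)+\varepsilon)/a^2}$. This proves \eqref{eq:goal}, and
with it Theorem \ref{thm:main}.\qed

\end{document}
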